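\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\E}{{\cal E}}

\begin{document}

\title{On the superintegrable Drach systems of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
A quadratic integral of a two-dimensional natural Hamiltonian is either of
St\"ackel type or of Lie (Jordan block) type. All the superintegrable systems
with an integral of Lie type are found, for an arbitrary analytic metric and a
third integral of arbitrary degree in the momenta. Five of the ten Drach systems
are among the lowest members of the list. When there is no linear integral, the
whole algebra of polynomial integrals and the least degree of a third integral
are determined. All the systems remain superintegrable in quantum mechanics,
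with the same potentials.
\vskip0.7cm}

\section{Introduction}

The list published by Drach in 1935 \cite{dr35} contains ten Hamiltonians
\begin{equation}
H=p_xp_y+U(x,y)
\label{flat}
\end{equation}
with a cubic integral of motion. Ra\~nada \cite{ra97} and Tsiganov \cite{ts00}
showed that seven of them are superintegrable. In \cite{ts00} their cubic
integrals were brought to one common form by means of St\"ackel variables, and
their Poisson algebras were computed case by case. The last Drach system (l) was
set aside there. It was later related to an elliptic addition theorem
\cite{ts08}.

These results concern given potentials and integrals of degree three. One would
like to know all the systems with a quadratic integral $I$ and a third integral
of any degree. The question splits in two. In null coordinates of an arbitrary
metric we have
\[
H=\frac{2p_xp_y}{\sigma(x,y)}+V(x,y),\qquad
I=A_1(x)\,p_x^2+A_2(y)\,p_y^2+A_3(x,y)\,p_xp_y+A_4(x,y).
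\]
If $A_1A_2\not\equiv0$, then $I$ defines St\"ackel variables. If exactly one of
$A_1,A_2$ vanishes identically, the Killing tensor of $I$ has a Jordan block and
defines no such variables. We then call $(H,I)$ a \emph{Lie system}, after the
Lie form of its metric \cite{kkmp02,bmp09}.

Systems whose third integral is quadratic are known for both types
\cite{kkpm01,dy06}. For higher degrees, the published classifications deal with
separable systems or with metrics having a Killing vector, usually at a fixed low
degree; see \cite{gr04,ms11,ppw12} and the review \cite{mpw13}. For the Lie type,
the closest result known to us is due to Maciejewski, Przybylska and Tsiganov
\cite{mpt11}. They considered the monomial potentials $y^d/\sqrt{x}$ and $xy^d$
on the plane and singled out the exponents $d$ that give superintegrable systems,
with third integrals of arbitrarily high degree.

Here we solve the problem for all Lie systems. No ansatz is made for the metric,
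the potential or the third integral. Theorem 1 gives the complete list. It
contains two infinite families, on flat and on curved surfaces, with arbitrarily
many parameters. Theorem 2 describes all the polynomial integrals and gives their
least degrees. Theorem 3 gives the quantum integrals. The Drach systems (d), (e),
(f), (k), (l) and the two monomial series of \cite{mpt11} are special cases.

All functions of the coordinates are holomorphic, and we work near a generic
point. Real analytic systems are included by complexification. An \emph{integral}
is always polynomial in the momenta. A system is \emph{superintegrable} if it has
an integral functionally independent of $H$ and $I$.

\section{The Lie systems}

We first recall the normal form \cite{bmp09}. After a change of $x$, an integral
of Lie type can be written as $I=p_x^2-fH-a$ with some functions $f,a$ of the
coordinates. With $W=-\sigma V$, the condition $\dot I=0$ reads
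\[
p_x(H\sigma_x+W_x)=p_y(Hf_x+a_x)+p_x(Hf_y+a_y).
\]
Hence $f_x=a_x=0$, $\sigma_x=f_y$ and $W_x=a_y$, that is,
\begin{equation}
H=\frac{2p_xp_y-xa'(y)-b(y)}{xf'(y)+g(y)},\qquad I=p_x^2-f(y)H-a(y).
\label{lie}
\end{equation}
This form is preserved by shifts of $x$, by arbitrary changes of $y$, and by the
substitutions $H\to H+c_0$, $I\to I+c_1H+c_2$. We regard systems related in this
way as equivalent.

Put $p=p_x$ and
\[
P=I+fH+a,\qquad Q=gH+b .
\]
A prime will denote the derivative in $y$ at fixed $x,H,I$. Then (\ref{lie}) and
the equations of motion become
\begin{equation}
p^2=P,\quad 2pp_y=xP'+Q,\qquad
\sigma\dot x=\frac{xP'+Q}{p},\quad \sigma\dot y=2p,\quad \sigma\dot p=P' .
\label{mot}
\end{equation}

We call the system \emph{exceptional} if $P'\equiv0$ or if $Q/P'$ does not depend
on $y$. In suitable null coordinates an exceptional Hamiltonian is
\begin{equation}
H=p_xp_y+U(y).
\label{exc}
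\end{equation}
Indeed, for $P'\equiv0$ a change of $y$ is enough. If $Q/P'$ is a constant, a
shift of $x$ gives $Q=0$, and we take $x^2/4$ and $f$ as coordinates. If $Q/P'$
is a nonconstant function of $H$ alone, then $(f',a',g,b)$ is a multiple of a
constant vector. A change of $y$ then makes $H$ independent of $y$, and it
remains to change $x$ and interchange the coordinates. Every Hamiltonian
(\ref{exc}) is superintegrable, with the integrals $p_x$ and
$xp_x^2-yH+\int U\,dy$.

We shall see that every other superintegrable Lie system has an integral of the
common form
\begin{equation}
K=k(H,I)\,\frac{x+R(y,H,I)}{p_x}.
\label{K}
\end{equation}
By (\ref{mot}), the function $\xi=x/p$ obeys $d\xi/dy=Q/(2p^3)$ along
trajectories. So (\ref{K}) is conserved exactly when $(R/p)'=-Q/(2p^3)$, or
\begin{equation}
2PR'-P'R+Q=0 .
\label{main}
\end{equation}
Locally this equation is always solved by a quadrature, cf.\ \cite{kkmp02}. For a
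monomial potential it is the linear equation which leads to hypergeometric
functions in \cite{mpt11}. We call a solution \emph{rational} if $R=r/k$, where
$k\in\CC[H,I]$ and $r$ is a polynomial in $H,I$ with coefficients depending on
$y$.

\begin{proposition}
Let the Lie system be nonexceptional. In the variables $\xi,y,H,p$ every integral
is a polynomial in $\xi$ whose leading coefficient belongs to $\CC[H,I]$. If the
system is superintegrable, then (\ref{main}) has a unique rational solution.
\end{proposition}

The proof occupies the next two subsections.

\subsection{Dependence on the null coordinate}

Substituting $p_y=(xP'+Q)/(2p)$ into an integral $F$, we get a finite sum
$F=\sum_jF_j(x,y,H)\,p^j$, $j\in\mathbb Z$. The $F_j$ are polynomials in $H$, say
of degree at most $n$.

Fix a value of $H$ and put $c(y)=Q/P'$, $\theta=x+c$. Since the system is
nonexceptional, for all but finitely many values of $H$ we may pass to a polydisc
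where $P'$, $c'$ and $\theta$ do not vanish. In the coordinates $\theta,y,p$ the
equation $\dot F=0$ gives
\begin{equation}
P'\,(\theta\partial_\theta+j+2)F_{j+2}+2(\partial_y+c'\partial_\theta)F_j=0 .
\label{rec}
\end{equation}
Starting from the lowest $j$ and solving these Euler equations in turn, we find
that each $F_j$ is a finite sum of terms $u(y)\,\theta^m\ln^l\theta$ with
integers $m$ and $l\geq0$. Call such a term singular if $m<0$ or $l>0$.

Suppose that singular terms occur. Let $m$ be their least exponent over all the
$F_j$, and choose $F_j$ containing a singular term with this exponent. Write the
sum of its terms of exponent $m$ as $\theta^m\Pi(y,L)$, $L=\ln\theta$. The
operators $\theta\partial_\theta$ and $\partial_y$ preserve exponents and take
nonsingular terms to nonsingular ones. Thus, by (\ref{rec}), the expression
\[
c'\,\theta^{m-1}(m\Pi+\Pi_L)
\]
has no singular terms. For $m<0$ this forces $\Pi=0$, and for $m\geq0$ it forces
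$\Pi_L=0$. Both contradict the choice of $F_j$.

So the $F_j$ are polynomials in $x$ at this value of $H$. Interpolation over
$n+1$ such values shows that they are polynomials in $x$ and $H$.

\subsection{The linear equation}

Now write $F=G_m\xi^m+\dots+G_0$, $G_m\neq0$. The $G_j$ are polynomials in
$H,p,p^{-1}$ with coefficients depending on $y$. Conservation of $F$ implies
\begin{equation}
G_m'=0,\qquad G_{m-1}'=-\frac{m\,G_mQ}{2p^3}.
\label{two}
\end{equation}
Since $p'=P'/(2p)$, these equations split into parts even and odd in $p$.
Moreover, if the lowest term in $p$ of an expression $G$ is $u(y,H)\,p^j$ with
$j\neq0$, then the lowest term of $G'$ is $\frac j2P'u\,p^{j-2}\neq0$.

It follows that $G_m$ has no odd part and no negative powers of $p$. It is
therefore a polynomial in $H$ and $I$, and its coefficients are constant because
$G_m'=0$. Denote it by $k$.

If $F$ is independent of $H$ and $I$, then $m\geq1$. By the second equation
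(\ref{two}), the odd part of $G_{m-1}$ has no powers below $p^{-1}$. So it equals
$mr/p$, with $r$ polynomial in $H,I$, and $R=r/k$ solves (\ref{main}).

Two different rational solutions would give, after clearing denominators, a
nonzero odd expression $G$ with $G'=0$. This is impossible, and Proposition 1 is
proved.

It is convenient to add a homogenizing variable $Z$, equal to $1$ in all
dynamical formulae:
\[
P=I+fH+aZ,\qquad Q=gH+bZ .
\]
From now on $R=r/k$, where $k$ and $r$ are forms in $I,H,Z$ of the same degree
$N$, the form $k$ has constant coefficients, and $N$ is as small as possible. Thus
no factor of $k$ divides $r$ for all $y$. We have $N\geq1$. Indeed, if $R=R(y)$,
the coefficient of $I$ in (\ref{main}) gives $R'=0$, and then $Q=RP'$, so the
system is exceptional.

\section{The superintegrable Lie systems}

Let $\E$ be the space of finite linear combinations of the functions
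\[
y^n,\qquad (y-e)^{-n-1/2},\qquad n=0,1,2,\dots,\quad e\in\CC .
\]
For $q\in\E$ let $d(q)$ be the degree of its polynomial part, with $d(q)=-1$ if
this part is zero. Let $n_e(q)$ be the largest $n\geq1$ such that $(y-e)^{1/2-n}$
occurs in $q$, with $n_e(q)=0$ if there is none.

\begin{theorem}
A Lie system is superintegrable if and only if it is exceptional or equivalent to
one of the following systems:
\begin{align*}
(A)\qquad&H=\frac{2p_xp_y-x-b(y)}{g(y)},\qquad I=p_x^2-y,\qquad
 g,b\in\E,\quad g\neq0;\\[1ex]
(B)\qquad&H=\frac{2p_xp_y-b(y)}{x+g(y)},\qquad I=p_x^2-yH,\qquad g,b\in\E;\\[1ex]
(C)\qquad&\text{the system (\ref{lie}) with}\quad
 f=\frac{\varphi_1}{\varphi_0},\quad a=\frac{\varphi_2}{\varphi_0},\quad
 g=\frac{\Lambda\varphi_1}{\varphi_0^{3/2}},\quad
 b=\frac{\Lambda\varphi_2}{\varphi_0^{3/2}} .
\end{align*}
In (C), $\varphi_0,\varphi_1,\varphi_2$ is a basis of the polynomials in $y$ of
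degree at most two,
\[
\Lambda\varphi=3\eta\,\varphi''+(\chi-2\eta')\,\varphi'+(\eta''-2\chi')\,\varphi ,
\]
$\eta$ is a polynomial of degree at most three, and $\chi(y)$ is any solution of
the first order equation $\Lambda\varphi_0=0$.

For the nonexceptional members of these families
\begin{equation}
\begin{aligned}
(A)\qquad&N=\sum_e\max\{n_e(g),n_e(b)\}+\max\{d(b),\,d(g)+1\},\\
(B)\qquad&N=\sum_e\max\{n_e(g),n_e(b)\}+\max\{d(g),\,d(b)+1\},\\
(C)\qquad&N=2 ,
\end{aligned}
\label{N}
\end{equation}
and (\ref{K}) is an integral of degree $2N-1$.
\end{theorem}

The cases are distinguished by the family of lines $P(y)=0$ in the projective
plane with coordinates $(I:H:Z)$. In (A) and (B) these lines pass through one
point. In (C) they touch a conic. For the rest of the section the system is
nonexceptional.

\subsection{Cases (A) and (B)}

Suppose that $1,f,a$ are linearly dependent. If $f$ is constant, we can make
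$f=0$, $a=y$. Otherwise we can make $a=0$, $f=y$. This gives the Hamiltonians (A)
and (B), so far with arbitrary $g$ and $b$. In both cases
\[
P=I+yu,\qquad Q=u\,q_0(y)+v\,q_1(y),
\]
where $(u,v,q_0,q_1)=(Z,H,b,g)$ in (A) and $(u,v,q_0,q_1)=(H,Z,g,b)$ in (B). With
$s=I/u$, equation (\ref{main}) becomes
\begin{equation}
2(s+y)R'-R+q=0,
\label{pen}
\end{equation}
where $q=q_0+(v/u)\,q_1$. Give $v/u$ two generic values and use linearity. We see
that a rational solution exists exactly when (\ref{pen}) with $q=q_0$ and with
$q=q_1$ has solutions $R_0$ and $R_1$ which are rational in $s$, with poles
independent of $y$. In that case
\begin{equation}
R=R_0(y,s)+\frac vu\,R_1(y,s).
\label{R01}
\end{equation}

Let us find all $q(y)$ for which (\ref{pen}) has such a solution. Expand the
solution in partial fractions in $s$. The operator $2(s+y)\partial_y-1$ takes a
polynomial to a polynomial. It takes a principal part at $s=-e$ to a principal
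part at the same point plus a function of $y$. Hence each part of the expansion
solves an equation (\ref{pen}) by itself, and $q$ is the sum of their
contributions.

For a principal part $\sum_{j=1}^nu_j(y)(s+e)^{-j}$ with $u_n\neq0$, the
conditions are
\[
2(y-e)u_j'-u_j=-2u_{j+1}'\quad(1\leq j\leq n),\qquad u_{n+1}=0,\qquad q=-2u_1' .
\]
The operator on the left multiplies $(y-e)^{1/2-i}$ by $-2i$. So these equations
are solvable, and $u_j$ is a combination of the powers $(y-e)^{1/2-i}$,
$0\leq i\leq n-j$, in which the last power does occur. Thus $q$ is a combination
of $(y-e)^{1/2-i}$, $1\leq i\leq n$, with $n_e(q)=n$.

For a polynomial part $\sum_{j=0}^nv_j(y)s^j$ with $v_n\neq0$, the conditions are
\[
v_n'=0,\qquad 2v_{j-1}'=v_j-2yv_j'\quad(1\leq j\leq n),\qquad q=v_0-2yv_0' .
\]
They are solvable too. Each $v_j$ is a polynomial of degree exactly $n-j$, and
$q$ is a polynomial of degree exactly $n$.

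Every order $n$ occurs in both cases. Therefore the admissible functions $q$ form
exactly the space $\E$.

By (\ref{R01}), $R$ has a pole of order $\max\{n_e(q_0),n_e(q_1)\}$ along the
line $I+eu=0$ and a pole of order $\max\{d(q_0),d(q_1)+1\}$ along $u=0$. It has
no other poles. This gives (\ref{N}). It also shows that $k=k(I,u)$ is a binary
form. Since $P'=u$,
\begin{equation}
k\equiv k(-y,1)\,P'^{\,N}\pmod P .
\label{kAB}
\end{equation}

\subsection{Case (C)}

Let $1,f,a$ be linearly independent, and suppose that a rational solution exists.
Then any given point of the projective plane lies on the line $P(y)=0$ only for
isolated values of $y$. Take an irreducible component $\Gamma$ of the curve
$k=0$. By (\ref{main}),
\[
\left(\frac{r^2}{P}\right)'=-\frac{k\,r\,Q}{P^2}.
\]
So $r^2/P$ is independent of $y$ on $\Gamma$, and it is not identically zero
there. For generic $y_1,y_2$ we obtain
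\[
\frac{P(y_1)}{P(y_2)}=\left(\frac{r(y_1)}{r(y_2)}\right)^2\quad\text{on }\Gamma .
\]

An irreducible complex plane curve has only finitely many singular points,
multiple tangents and inflectional tangents. Choose $y_1$ so that the line
$P(y_1)=0$ avoids these points and differs from these tangents and from $\Gamma$.
Choose $y_2$ so that $P(y_2)\neq0$ at the points where this line meets $\Gamma$.
The last formula shows that all the intersection multiplicities are even. Hence
there is exactly one intersection point, and its multiplicity is two.

Thus $\Gamma$ is a conic, and the lines $P(y)=0$ are its tangents. The points
$(1:f:a)$ lie on the dual conic. Taking its rational parameter as the new $y$, we
get $f$ and $a$ as in (C).

It remains to find $Q$. Put
\[
T=\varphi_0P=I\varphi_0+H\varphi_1+Z\varphi_2,\qquad
\Delta=T'^{\,2}-2TT'',\qquad J\phi=2T\phi'-T'\phi .
\]
As $(I,H,Z)$ varies, $T$ runs through all polynomials in $y$ of degree at most
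two. Its discriminant $\Delta$ is an irreducible quadratic form independent of
$y$. Equation (\ref{main}) is equivalent to
\begin{equation}
J\bigl(\varphi_0^{1/2}R\bigr)+\varphi_0^{3/2}Q=0 .
\label{J}
\end{equation}
For each $y$ the linear forms $T,T',T''$ are a basis. So there are unique
functions $\eta,\chi,\zeta$ of $y$ such that
\[
\varphi_0^{3/2}Q=\ell-J\chi+\zeta T,\qquad
\ell=3\eta T''-2\eta'T'+\eta''T=3(\eta T''-\eta''T)+2J\eta' .
\]

Suppose that both roots of $T$ lie inside a small circle in the $y$-plane. Then
$T^{-3/2}J\phi=2(\phi/\sqrt T)'$ has zero integral over the circle for every
holomorphic $\phi$. Hence (\ref{J}) gives
\[
\oint\Bigl[(\zeta-3\eta'')\,T^{-1/2}+3\eta\,T''\,T^{-3/2}\Bigr]dy=0 .
\]
This holds where $k\neq0$, and by continuity for all such $T$. Take
$T=(y-t)^2-\varepsilon$, expand in $\varepsilon$ and compute the residues at
$y=t$. The first two coefficients are
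\[
(\zeta-3\eta'')+3\eta''=0,\qquad
\tfrac14(\zeta-3\eta'')''+\tfrac38\,\eta''''=0 .
\]
Since $t$ is arbitrary, $\zeta=0$ and $\eta''''=0$. Therefore
$\varphi_0^{3/2}Q=\ell-J\chi=\Lambda T$. Comparing the coefficients of $I,H,Z$,
we get $\Lambda\varphi_0=0$ and the stated $g$ and $b$.

Conversely, for these data $\ell''=\eta''''T=0$. Hence
$(J\ell)'=T'\ell'-T''\ell$ and $J^2\ell=\Delta\ell$. So (\ref{J}) has the
rational solution
\[
R=\varphi_0^{-1/2}\Bigl(\chi-\frac{J\ell}{\Delta}\Bigr).
\]
As $\Delta$ is irreducible and $N\geq1$, we have $N=2$ and
\begin{equation}
k=\Delta\equiv\varphi_0^2\,P'^{\,2}\pmod P .
\label{kC}
\end{equation}

\subsection{The integral $K$}

We still have to check that (\ref{K}) is a polynomial. By (\ref{kAB}) and
(\ref{kC}), in all three cases
\begin{equation}
k=k_1P'+k_2P,\qquad\text{and}\qquad k_1=k_0P'\quad\text{if }N\geq2 ,
\label{k012}
\end{equation}
where the $k_j$ are forms with coefficients depending on $y$. Equation
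(\ref{main}) gives $P'r\equiv kQ$ modulo $P$, and so
\begin{equation}
r\equiv k_1Q,\qquad kx+r\equiv k_1(xP'+Q)\pmod P .
\label{rk}
\end{equation}
On the phase space $P=p_x^2$ and $xP'+Q=2p_xp_y$. Hence $K=(kx+r)/p_x$ is a
polynomial in the momenta. It depends on $x$ at fixed $y,H,I$, so it is
independent of $H$ and $I$.

Let $\bar H,\bar I$ be the parts of $H,I$ quadratic in the momenta. A bar over a
form will denote its value at $(\bar I,\bar H,0)$. The functions
$x,y,\bar H,\bar I$ are local coordinates on the phase space. The forms $\bar k$
and $\bar r$ do not both vanish, since $Z$ does not divide both $k$ and $r$. Thus
$K$ has the nonzero leading part $(\bar kx+\bar r)/p_x$ of degree $2N-1$. This
completes the proof of Theorem 1.

\section{The algebra of integrals}

The exceptional systems and the systems with $N=1$ have a linear integral. For
all the others we can list every integral. We use the convention $\{x,p_x\}=1$.

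\begin{theorem}
Let $N\geq2$. There is a polynomial $h(H,I)$ of degree at most $2N-1$ such that
$M=(K^2-h)/k$ is an integral of degree $2N-2$. Every integral can be written
uniquely as
\begin{equation}
F=\Phi(H,I,M)+K\,\Psi(H,I,M)
\label{all}
\end{equation}
with polynomials $\Phi$ and $\Psi$. The defining relations are
\begin{equation}
K^2=kM+h,\qquad \{K,I\}=2k,\qquad \{M,I\}=4K,\qquad \{M,K\}=2(k_IM+h_I).
\label{alg}
\end{equation}
The least degree of an integral independent of $H$ and $I$ is $2N-2$. The least
odd degree of an integral is $2N-1$.
\end{theorem}

\subsection{The integral $M$}

By (\ref{k012}) and (\ref{rk}), $r^2\equiv k\,k_0Q^2$ modulo $P$. Fix $y_0$ such
that $P(y_0)$ does not divide $k$, and define a form of degree $2N-1$ by
\[
h=\left.\frac{r^2-k\,k_0Q^2}{P}\right|_{y=y_0}.
\]
The form $D=r^2-hP$ is divisible by $k$ at $y=y_0$. It satisfies
$PD'-P'D=-krQ$. Differentiating this relation repeatedly at $y_0$, we see by
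induction that every Taylor coefficient of $D$ is divisible by $k$. So
\[
r^2-hP=kw ,
\]
where $w$ is a form of degree $N$ and $w\equiv k_0Q^2$ modulo $P$. Consequently
\begin{equation}
M=\frac{kx^2+2rx+w}{P},\qquad kx^2+2rx+w\equiv k_0(xP'+Q)^2\pmod P .
\label{M}
\end{equation}
Since $(xP'+Q)^2=4Pp_y^2$ on the phase space, $M$ is a polynomial in the momenta.
Its leading part
\[
\bar M=\frac{\bar kx^2+2\bar rx+\bar w}{\bar I+f\bar H}
\]
has degree $2N-2$ and depends on $x$ at fixed $y,\bar H,\bar I$. So $\bar H$,
$\bar I$ and $\bar M$ are algebraically independent.

For any integral $F$, formula (\ref{lie}) gives $\{F,I\}=2pF_x+P'F_{p_y}$. This
is $2p$ times the derivative of $F$ in $x$ at fixed $y,H,p$. The first two
brackets in (\ref{alg}) follow. The third is obtained by taking the bracket of
$K^2=kM+h$ with $K$.

\subsection{Completeness}

Let $F=G_m\xi^m+\dots$ be an integral, as in Proposition 1. Then $k^mF-G_mK^m$ is
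an integral of lower degree in $\xi$. By induction and the relation $K^2=kM+h$,
\[
F=\sum_j(\Phi_j+\Psi_jK)\,M^j,\qquad \Phi_j,\Psi_j\in\CC[H,I,k^{-1}] .
\]
Suppose that the least common denominator of these coefficients has an
irreducible factor $\kappa(H,I)$. Then $\kappa$ divides $k$. Multiplying by the
denominator, we get
\begin{equation}
\sum_j(\tilde\Phi_j+\tilde\Psi_jK)\,M^j=0\qquad\text{at }\ \kappa(H,I)=0,
\label{van}
\end{equation}
where the polynomials $\tilde\Phi_j,\tilde\Psi_j$ are not all divisible by
$\kappa$.

Fix a generic point $(H,I)$ of the curve $\kappa=0$ and a generic $y$, so that
$r\neq0$ and $P\neq0$. We may still vary $x$ and the sign of $p=\pm\sqrt P$, and
\[
K=\frac rp,\qquad M=\frac{2rx+w}{P}.
\]
Changing the sign of $p$ separates the two sums in (\ref{van}). Varying $x$ then
shows that all $\tilde\Phi_j,\tilde\Psi_j$ vanish at the chosen point. This
contradiction proves (\ref{all}).

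The two terms of (\ref{all}) have opposite parity in the momenta, and
$\bar H,\bar I,\bar M$ are algebraically independent. So leading terms cannot
cancel. The representation is therefore unique, and the degree of $F$ is its
weighted degree, with weights $2,2,2N-2,2N-1$ for $H,I,M,K$. Theorem 2 is proved.

In particular, a Lie system with a cubic integral has either a linear integral or
a second quadratic integral $M$. In the absence of linear integrals the odd cubic
integral is a constant multiple of $\{M,I\}$. Ra\~nada \cite{ra97} found this
kind of reducibility in seven Drach systems. By Theorem 2, for Lie systems it
holds at the least odd degree, however high that degree is.

\section{The Drach systems and other systems on the plane}

The metric of (\ref{lie}) is flat when $(\ln\sigma)_{xy}=0$, that is, when
$f''g=f'g'$. If $f$ is constant, the coordinate $\frac12\int g\,dy$ brings $H$ to
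the form (\ref{flat}) with
\[
U=xA(y)+B(y).
\]
Otherwise we can make $g=0$ and $f=y$, and the coordinate $x^2/4$ gives
\[
U=A(y)+\frac{B(y)}{\sqrt x}.
\]
In the first case, for $A\neq0$, the variable $y$ of (A) is $-2\int A\,dy$, and
$g=-1/A$, $b=B/A$. In the second case $a'=-A$ and $b=-2B$. The space $\E$ and the
numbers (\ref{N}) do not change under affine substitutions of the variable.

So Theorem 1 gives all the superintegrable Hamiltonians (\ref{flat}) with an
integral of Lie type. Up to shifts, scalings, the interchange of $x$ and $y$, and
an additive constant, their potentials are
\begin{align*}
(O)\quad&U=U(y);\\
(A_0)\quad&U=xA(y)+B(y),\quad\text{where $1/A$ and $B/A$ lie in $\E$ as functions of }
 t=\textstyle\int A\,dy;\\
(B_0)\quad&U=B(y)/\sqrt x,\qquad B\in\E;\\
(C_0)\quad&\text{those of the flat members of (C).}
\end{align*}
The systems with $N=2$, including all nonexceptional systems (C), are
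quadratically superintegrable and belong to the classes studied in
\cite{kkpm01,dy06}. The systems without a third integral of degree at most two
are exactly $(A_0)$ and $(B_0)$ with $N\geq3$.

Below we use the labels of \cite{ts00}, take generic parameters, and interchange
$x$ and $y$ where necessary.

\subsection{Cases (k) and (l)}

For the system (l),
\[
A=\alpha+\frac{\gamma}{\sqrt y},\qquad
B=\frac{\beta}{\sqrt y}-\rho\Bigl(\frac{\alpha y}3+\gamma\sqrt y\Bigr),
\]
and (k) is the case $\rho=0$ with the parameters renamed. Here
$t=\alpha y+2\gamma\sqrt y$ and
\[
\frac1A=\frac1\alpha-\frac{\gamma}{\alpha\sqrt{\alpha t+\gamma^2}},\qquad
\frac BA=-\frac{\rho\,(\alpha t-2\gamma^2)}{3\alpha^2}
+\frac{3\alpha^2\beta-2\rho\gamma^3}{3\alpha^2\sqrt{\alpha t+\gamma^2}} .
\]
Both systems belong to $(A_0)$ with $N=2$. Their cubic integrals are thus given
by the same formula (\ref{K}), although their St\"ackel curves have different
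genera \cite{ts08}.

\subsection{Cases (d), (e) and (f)}

For the system (f),
\[
A=\alpha y+\beta\,\frac{2y^2+1}{\sqrt{y^2+1}},\qquad B=\frac{\gamma y}{\sqrt{y^2+1}} .
\]
Put $y=\sinh\tau$ and $c_\pm^2=(\alpha\pm2\beta)/8$. For suitable constants
$e_\pm$ we have
\[
t-e_\pm=\bigl(c_+\exp\tau\pm c_-\exp(-\tau)\bigr)^2 .
\]
So $y$ and $\gamma\sqrt{y^2+1}$ are linear combinations of $\sqrt{t-e_\pm}$.
Their derivatives in $t$ are $1/A$ and $B/A$. This is $(A_0)$ with $N=2$.

The potentials (d) and (e) have the form $A(y)+B(y)/\sqrt x$ with nonconstant $A$
and $B\neq0$. They are superintegrable \cite{ra97,ts00}, so they belong to
$(C_0)$.

\subsection{Systems with integrals of higher degree}

The potential $1/\sqrt{x(y-e)}$ is a Coulomb potential centred at $(0,e)$. The
family $(B_0)$ contains the problem of any number of Coulomb centres on a null
line,
\[
H=p_xp_y+\sum_{j=1}^N\frac{c_j}{\sqrt{x\,(y-e_j)}},\qquad I=xp_x^2-yH ,
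\]
with distinct $e_j$ and nonzero $c_j$. For $N\geq2$ its algebra (\ref{alg}) is
given by
\[
k=\prod_{j=1}^N(I+e_jH),\qquad
K=\frac{2k}{p_x}\Bigl(1+\frac1{\sqrt x}\sum_{j=1}^N\frac{c_j\sqrt{y-e_j}}{I+e_jH}\Bigr),
\]
\[
h=4H^{N-2}\sum_{j=1}^Nc_j^2\prod_{i\neq j}(e_i-e_j)(I+e_iH).
\]
To check $h$, note that $r^2=hP$ on each line $I+e_jH=0$. For $N=2$ this is the
Drach system (d) at $\gamma=0$. Each further centre raises the least degree of a
third integral by exactly two.

An example from $(A_0)$ is
\[
U=y^{1/N-1}\Bigl(x+\sum_{j=0}^N\beta_j\,y^{j/N}\Bigr),\qquad N\geq2 .
\]
A curved example is the geodesic flow of the metric $(x+y^N)\,dx\,dy$, $N\geq2$,
which belongs to (B). In both cases there is no linear integral, and the least
degree of a third integral is $2N-2$.

\section{The quantum systems}

Let $\hat p_x=\hbar\partial_x$ and $\hat p_y=\hbar\partial_y$, with the factor
$-i$ included in the constant $\hbar\neq0$. Put
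\[
\hat H=\sigma^{-1}(2\hat p_x\hat p_y-xa'-b),\qquad \hat I=\hat p_x^2-f\hat H-a .
\]
The kinetic part of $\hat H$ is a constant multiple of the Laplace--Beltrami
operator, and the potential is the classical one. In the exceptional case
(\ref{exc}), $\hat H$ commutes with $\hat p_x$ and with
$x\hat p_x^2-y\hat H+\int U\,dy$.

\begin{theorem}
For every nonexceptional system of Theorem 1, $\hat H$ commutes with $\hat I$ and
with a differential operator $\hat K$ of order $2N-1$. If $N\geq2$, it also
commutes with a differential operator $\hat M$ of order $2N-2$. The principal
symbols of $\hat K$ and $\hat M$ are the leading parts of $K$ and $M$.
\end{theorem}

As in the recurrence method \cite{kkm11}, we define the operators by their action
on joint eigenfunctions. Treat $H$ and $I$ as parameters, let $p=\sqrt P$, and put
\[
\psi=p^{-1}\exp(S/\hbar),\qquad S=xp+\int\frac{Q\,dy}{2p}.
\]
Direct substitution gives $\hat p_x\psi=p\psi$, $\hat H\psi=H\psi$ and
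$\hat I\psi=I\psi$. By (\ref{main}), the constant of integration can be chosen,
locally in the parameters, so that $2S_I=(x+R)/p$.

For a differential operator $\hat D$, call $\psi^{-1}\hat D\psi$ its
\emph{multiplier}. It is a polynomial in $H,p,p^{-1}$. Give $H$ weight two and $p$
weight one. The part of highest weight is then the principal symbol of $\hat D$
at $p_x=p$, $p_y=\sigma H/(2p)$. So the multiplier determines the operator, its
order and its principal symbol. In particular, $\hat D$ commutes with $\hat H$ as
soon as $(\hat H-H)\hat D\psi=0$. This applies to $\hat I$.

The functions
\[
2\hbar k\,\psi_I\qquad\text{and}\qquad 4\hbar^2(k\psi_I)_I-\frac hk\,\psi
\]
are annihilated by $\hat H-H$. It is enough to prove that their ratios to $\psi$,
which we denote by $m_K$ and $m_M$, are multipliers. Put
\[
\lambda=\frac{2\hbar\psi_I}{\psi}=\frac{x+R}{p}-\frac\hbar P,\qquad
\nu=\lambda^2+2\hbar\lambda_I .
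\]
Then
\begin{align*}
m_K&=k\lambda=K-\frac{\hbar k}{P},\\
m_M&=k\nu+2\hbar k_I\lambda-\frac hk
=M-\frac{2\hbar K}{P}+\frac{\hbar^2k}{P^2}+2\hbar\,(m_K)_I .
\end{align*}
Both are polynomials in $H,p,p^{-1}$, with the same leading parts as $K$ and $M$.

Every polynomial in $H$ and $p$ is a multiplier. So is the product of a
multiplier and a polynomial in $H,I$ with coefficients depending on $y$: one
places $\hat H,\hat I$ on the right. Hence only the poles at $p=0$ have to be
matched. We write $\sim$ for equality up to terms regular at a generic point of
$p=0$.

By (\ref{main}), the multipliers of $2\hat p_y$ and $4\hat p_y^2$ are
\[
\mu_1=P'\lambda-2R'p,\qquad \mu_2=\mu_1^2+2\hbar\mu_1' .
\]
Since $P\lambda\sim0$, formula (\ref{k012}) gives $m_K\sim k_1\mu_1$. This proves
the existence of $\hat K$.

Now let $N\geq2$. From the definition of $\lambda$ we get
$P\nu\sim-3\hbar\lambda$ and $\lambda'=P'\lambda_I+(R'-P'R_I)/p$. Therefore
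\[
\mu_2\sim P'^{\,2}\nu+2\hbar P''\lambda+\frac{2\hbar P'(2R'-P'R_I)}{p}.
\]
The last term is regular, because the derivative of (\ref{main}) in $I$ is
$2R'-P'R_I=-2PR_I'$. Using $k=k_0P'^{\,2}+k_2P$, we find
\[
m_M\sim k_0\mu_2+\hbar\,(2k_I-3k_2-2k_0P'')\,\lambda .
\]
Differentiating the same expression for $k$ in $I$ and in $y$ gives
\[
k_I\equiv (k_0)_IP'^{\,2}+k_2,\qquad k_2+2k_0P''\equiv-k_0'P'\pmod P .
\]
Hence
\[
m_M\sim k_0\mu_2+\hbar\bigl(2(k_0)_IP'+k_0'\bigr)\mu_1 .
\]
So $m_M$ is a multiplier, and Theorem 3 is proved.

\section{Conclusion}

Apart from the systems (\ref{exc}), a Lie system is superintegrable exactly when
the linear equation (\ref{main}) has a solution rational in $H$ and $I$. The poles
of this solution form either a set of concurrent lines or a conic, and this
dichotomy gives the complete list. The degree $N$ of the polar curve fixes the
degrees $2N-2$ and $2N-1$ of the two additional generators. The five Drach systems
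considered above have $N=2$.

The result is local and assumes analytic coefficients. It does not cover systems
whose quadratic integrals are all of St\"ackel type, or systems with no quadratic
integral besides $H$. In particular, it does not settle Drach's original problem
of finding all the potentials (\ref{flat}) with a cubic integral. A natural next
step is to look for an analogue of (\ref{main}) for Killing tensors with Jordan
blocks in higher dimensions.

\end{document}
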